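\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Kuranishi charts for $\mathbb{Z}/2$-harmonic spinors]
{A short construction of Kuranishi charts for $\mathbb{Z}/2$-harmonic spinors
in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a closed oriented 3-manifold. Takahashi showed that the moduli space
of nondegenerate $\mathbb{Z}/2$-harmonic spinors branched along $C^1$ circles
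in $M$ has a Kuranishi chart at every point whose circle is $C^2$. We give a
short, self-contained proof. Near the circle we write the spinor as a
quaternionic square root times a single-valued function. The ordinary implicit
function theorem then applies, in a space that controls one derivative of this
function. An energy estimate shows that the chart contains all nearby solutions
with $C^1$ branching curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main theorem and its background}
Fix a closed, oriented, smooth three-manifold $M$ with a spin structure, and
write $\mathcal{S}_g$ for the spinor bundle of a metric $g$.

\begin{definition}
Let $\mathcal{Y}$ be the set of triples $(g,\Sigma,\mathcal{I})$, where $g$ is
a smooth metric, $\Sigma\subset M$ is a $C^1$-embedded circle, and
$\mathcal{I}$ is a Euclidean real line bundle on $M\setminus\Sigma$, taken up
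to isomorphism, with monodromy $-1$ around $\Sigma$. Let
$\mathcal{E}\to\mathcal{Y}$ be the bundle with fibres
$L^2_1(M\setminus\Sigma;\mathcal{S}_g\otimes\mathcal{I})$, and let $p_1$ send a
point of $\mathcal{E}$ to its metric.
\end{definition}

The topologies are those of \cite{T}. Curves vary in the $C^1$ topology.
Metrics vary in the $C^2$ topology and away from the curve, that is, in the sets
\[
\mathscr{V}_{g,r_0,C}=\{\hat g \mid \|\hat g-g\|_{C^2}<C,\
\operatorname{dist}(\Sigma,\operatorname{supp}(\hat g-g))>r_0\}.
\]
The bundle $\mathcal{E}$ is locally trivialized by pulling back with $C^1$
diffeomorphisms that carry $\Sigma$ to the nearby curves (see Section
\ref{app1}).

\begin{definition}
The moduli space $\fM\subset\mathcal{E}$ consists of the points
$(g,\Sigma,\mathcal{I},\psi)$ such that
\begin{itemize}
\item $\psi$ solves the Dirac equation on $M\setminus\Sigma$;
\item $|\psi|$, extended by zero over $\Sigma$, lies in $C^{0,1/2}(M)$;
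\item $|\psi|/\operatorname{dist}(\cdot,\Sigma)^{1/2}$ has positive lower limit
at every point of $\Sigma$.
\end{itemize}
\end{definition}

We give a new proof of the main theorem of Takahashi \cite[Theorem 1.5]{T}.

\begin{theorem}\label{main}
Let $p=(g,\Sigma,\mathcal{I},\psi_0)\in\fM$ with $\Sigma$ of class $C^2$, and
let $r_0>0$. The linearization of the Dirac equation at $p$, with respect to
the curve and the spinor, is a Fredholm operator. Let $\K_0$ and $\K_1$ be its
kernel and cokernel. There are an open ball $\mathbb{B}\subset\K_0$ about the
origin, a neighborhood $\mathcal{N}\subset\mathcal{E}$ of $p$ with
$p_1(\mathcal{N})=\mathscr{V}_{g,r_0,C}$ for some $C>0$, a smooth map
\[
f:p_1(\mathcal{N})\times\mathbb{B}\to\K_1,
\]
and a homeomorphism $\Upsilon:f^{-1}(0)\to\mathcal{N}\cap\fM$ such that
$\Upsilon(g,0)=p$ and $p_1\Upsilon(\hat g,\xi)=\hat g$.
\end{theorem}

Smoothness is meant in the sense of Fr\'echet, for the $C^2$ norm on metrics.
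In \cite{T} the map $f$ is $C^1$. We assume nothing beyond $C^1$ regularity for
the curves in $\mathcal{N}\cap\fM$ other than $\Sigma$.

Taubes found $\mathbb{Z}/2$-harmonic spinors as limits of diverging sequences
in gauge theory \cite{Ta1,Ta2}. Deforming them is a free boundary problem. For
fixed $\Sigma$ the Dirac operator on $L^2_1$ has infinite dimensional cokernel,
and Takahashi discovered that the motions of $\Sigma$ fill all but finitely
many of these dimensions. He then solved the nonlinear problem by an iteration
on shrinking tubes. Parker \cite{P1} treated smooth curves and arbitrary
variations of the metric with the Nash--Moser theorem, which Donaldson \cite{D}
had used for two-valued harmonic functions. The work \cite{HPW}, which we know
only from the accounts in \cite{BW,LPZ}, also relies on Nash--Moser theory. To
pass from smooth curves to the $C^1$ curves of Theorem \ref{main}, one needs in
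addition a regularity theory such as that of Li, Parise and Zhang \cite{LPZ}.
The linear problem is studied as a boundary value problem along $\Sigma$ in
\cite{HMT,BW}.

The work closest to ours in method is that of Sun \cite{S}. He proves
Donaldson's theorem on $\mathbb{Z}/2$-harmonic 1-forms with smooth branch set
by the Banach implicit function theorem, in edge Sobolev spaces of high order.

\subsection{Outline of the proof and structure of the paper}
Let $t$ be a coordinate along $\Sigma$ and $z=x+iy=re^{i\theta}$ a transverse
one. We extend a displacement $\eta(t)$ of $\Sigma$ to a diffeomorphism,
smoothing $\eta$ at scale $r$ at distance $r$ from $\Sigma$. This device is due
to Parker \cite[Section 7]{P2}, and it is also the first ingredient of
\cite{S}. The pulled back Dirac operator has the form
$c^t\partial_t+c^x\partial_x+c^y\partial_y+b$, with quaternionic coefficients.

Applied to $\sqrt z$, this operator produces an error of order $r^{-1/2}$,
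which is too large. Sun, following Donaldson, removes the analogous error by
making his diffeomorphisms isometric on normal planes. We change the square
root instead, and write
\begin{equation}\label{ansatz}
\psi=\sqrt{x+\tau y}\;q,\qquad \tau=-(c^y)^{-1}c^x,
\end{equation}
where $q$ is a quaternion-valued function. The error then cancels identically.
The equation for $q$ defines a smooth map on the space where $\eta\in H^{7/4}$
and $r^{-3/4}\nabla q\in L^2$. Moreover, right multiplication by quaternions
commutes with the Dirac operator. So we can divide by the leading term of
$\psi_0$, and the linearization near $\Sigma$ becomes a small perturbation of a
single Euclidean operator. We invert that operator by separating variables, as
in \cite{T}, and integrating by parts.

The same computation inverts the linearization in the energy space
$H^{1/2}\oplus L^2_1$. There we can compare any solution with $C^1$ curve to
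the solutions we have constructed. This is an argument of the ``weak--strong''
type familiar from fluid dynamics.

To our knowledge, the substitution \eqref{ansatz} and this use of two weights
are new in this problem. They replace the iteration schemes, the analysis of
the infinite dimensional cokernel, the higher order estimates and the
regularity theory for the curve. We quote only textbook facts: the
one-dimensional Hardy inequalities, the Poincar\'e, Sobolev and Rellich
theorems, interior elliptic theory, and the implicit function theorem.

Sections \ref{s2} and \ref{s3} set up the equation. Section \ref{s4} treats the
Euclidean operator, and Section \ref{s5} deduces the Fredholm property. We
construct $f$ in Section \ref{s6} and $\Upsilon$ in Section \ref{s7}.

\section{Basic setting}\label{s2}

\subsection{Coordinates and square roots}
Fix $p$ and $r_0$ as in Theorem \ref{main}, and let $D$ be the Dirac operator
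of $(g,\Sigma,\mathcal{I})$. After scaling $g$, the curve has a unit speed
$C^2$ parametrization $\gamma:S^1=\mathbb{R}/2\pi\mathbb{Z}\to M$. Let $\ve_0$
be a small absolute constant, to be fixed in Section \ref{s5}. Other constants
may depend on $p$ and on the choices below, unless they are called absolute.

Choose a smooth orthonormal frame $e_1,e_2,e_3$ near $\Sigma$ with $e_1$
uniformly close to $\gamma'$. For small $R\le1$, the map
\[
(t,z)\mapsto\exp_{\gamma(t)}(xe_2+ye_3)
\]
embeds the closure of $N_{2R}$, where $N_R=S^1\times\{|z|<R\}$, within distance
$r_0$ of $\Sigma$. This chart and all its $z$-derivatives are $C^2$. On the
tube, $\nabla$ denotes the coordinate gradient, and we integrate against
$r\,dr\,d\theta\,dt$.

The frame identifies sections of $\mathcal{S}_g\otimes\mathcal{I}$ on the tube
with $\mathbb{H}$-valued functions of $(t,r,\theta)$. These change sign under
$\theta\mapsto\theta+2\pi$, and are multiplied by a fixed sign under
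$t\mapsto t+2\pi$. Reversing $e_3$ if necessary, we may assume that
$e_1,e_2,e_3$ act by left multiplication by $i,j,ji$. Then
\[
D=c^t\partial_t+c^x\partial_x+c^y\partial_y+b,
\]
where $c=(c^t,c^x,c^y)$ and $b$ act by left multiplication by quaternions.
These coefficients and all their $z$-derivatives are $C^1$. We choose the frame
and $R$ so that
\[
|c-c_E|<\ve_0\ \text{ on }N_{2R},\qquad c_E=(i,j,ji).
\]

For any triple $c$ near $c_E$, the quaternion $\tau=-(c^y)^{-1}c^x$ is near
$i$. So $\mathbb{R}+\mathbb{R}\tau$ is a copy of $\mathbb{C}$, in which we can
form
\[
\Psi(c)=\sqrt{x+\tau y}=\sqrt r\,\omega(c,\theta),\qquad \omega(c,0)=1 .
\]
The function $\omega$ is smooth, nowhere zero and antiperiodic in $\theta$, and
$\Psi(c_E)=z^{1/2}$. If $c$ is held constant, then
\begin{equation}\label{cancel}
(c^x\partial_x+c^y\partial_y)\Psi(c)=\tfrac12(c^x+c^y\tau)\Psi(c)^{-1}=0 .
\end{equation}
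Put $\Psi_0=\Psi(c(t,z))$. Every spinor on the tube can be written as
$\varphi=\Psi_0q$, where $q$ is periodic in $\theta$ and is periodic or
antiperiodic in $t$.

\subsection{Functional spaces}
Throughout the paper $\sigma\in\{-\frac12,\frac34\}$. We write $H^s$ for the
Sobolev spaces of $S^1$, and recall that $H^{3/4}\subset C^0$ and
$H^{7/4}\subset C^1$.

\begin{definition}
Let $Y^\sigma$ and $Q^\sigma$ be the spaces of $\mathbb{H}$-valued functions on
$N_R\setminus\Sigma$ with finite norms
\[
\|h\|_\sigma=\|r^{-\sigma}h\|_{L^2},\qquad
\|q\|_{Q^\sigma}=\|\nabla q\|_\sigma+\|q\|_{L^2(N_R\setminus N_{R/2})},
\]
respectively. On $M\setminus\Sigma$ we use the Banach spaces
\begin{gather*}
\Sp^\sigma=\{\varphi\in L^2_1\mid\Psi_0^{-1}\varphi\in Q^\sigma\},\qquad
\Y^\sigma=\{h\in L^2\mid\Psi_0^{-1}h\in Y^\sigma\},\\
\X^\sigma=H^{1+\sigma}(S^1;\mathbb{C})\oplus\Sp^\sigma .
\end{gather*}
\end{definition}

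\begin{lemma}\label{trace}
The following hold.\\[1mm]
{\bf a.} $\|q/r\|_{-1/2}\le C\|q\|_{Q^{-1/2}}$.\\[1mm]
{\bf b.} Every $q\in Q^{3/4}$ splits as $q=a(t)+q'$, with
$\|a\|_{H^{3/4}}+\|q'/r\|_{3/4}\le C\|q\|_{Q^{3/4}}$.
\end{lemma}

\begin{proof}
Part {\bf a} is Hardy's inequality along each ray:
\[
\int_0^R|q|^2\,dr\le C\int_0^R|\partial_rq|^2r^2\,dr+C\int_{R/2}^R|q|^2\,dr .
\]

For {\bf b}, let $q_*(t,r)$ be the mean of $q$ over $\theta$. The Poincar\'e
inequality on circles gives $\|(q-q_*)/r\|_{3/4}\le\|\nabla q\|_{3/4}$. Since
$\iint|\partial_rq_*|^2r^{-1/2}\,dr\,dt$ is finite, $q_*(\cdot,r)$ has a limit
$a\in L^2(S^1)$ as $r\to0$. Hardy's inequality gives
$\|(q_*-a)/r\|_{3/4}\le\frac43\|\nabla q\|_{3/4}$. This bounds
$\|q'/r\|_{3/4}$, and restriction to $r>R/2$ then bounds $\|a\|_{L^2}$.

Let a subscript $l$ denote the Fourier coefficient in $t$. For $|l|\ge1/R$,
integrate $|a_l|^2\le2|q_{*l}-a_l|^2+2|q_{*l}|^2$ against $r^{-5/2}dr$ over
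$1/(2|l|)<r<1/|l|$. We get
\[
|l|^{3/2}|a_l|^2\le
C\int_0^R\big(r^{-5/2}|q_{*l}-a_l|^2+r^{-1/2}l^2|q_{*l}|^2\big)\,dr .
\]
Summing over $l$ bounds $\|a\|_{H^{3/4}}$.
\end{proof}

We call the continuous function $a$ the \emph{leading term} of $q$, or of
$\Psi_0q$. For $q\in Q^{3/4}$ put $\mu(q)=|\nabla q|+|q'|/r+|q|$. Since
$\|1_{N_\delta}\|_{3/4}\le C\delta^{1/4}$, the lemma gives
\begin{equation}\label{mu}
\|\mu(q)\|_{3/4}\le C\|q\|_{Q^{3/4}},\qquad
\|1_{N_\delta}q\|_\sigma\le C\delta^{1/4}\|q\|_{Q^\sigma}\quad(\delta\le R).
\end{equation}

A spinor is antiperiodic in $\theta$, so
$\int|\varphi|^2d\theta\le4\int|\partial_\theta\varphi|^2d\theta$. Hence
\begin{equation}\label{hardy}
\|\varphi/r\|_{L^2(N_R)}\le C\|\varphi\|_{L^2_1}.
\end{equation}
As $|\Psi_0|$ is comparable to $r^{1/2}$ and $|\nabla\Psi_0|\le Cr^{-1/2}$, it
follows that $\Sp^{-1/2}=L^2_1$ and $\Y^{-1/2}=L^2$, with equivalent norms.

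\section{Perturbation of curves}\label{s3}

\subsection{Perturbation of $\Sigma$: A local trivialization}
Fix an even function $\rho\in C_c^\infty(-1,1)$ equal to $1$ on
$[-\frac12,\frac12]$. For $\eta=\sum\eta_le^{ilt}:S^1\to\mathbb{C}$, define
\[
\zeta(t,z)=\rho(r/R)\sum_l\rho(lr)\,\eta_le^{ilt},\qquad J=(\zeta,\nabla\zeta).
\]
On $\{r\ge\delta\}$, the function $\zeta$ depends on only finitely many
$\eta_l$.

\begin{lemma}\label{ext}
The following hold.\\[1mm]
{\bf a.} If $\eta\in C^1$, then $\zeta\in C^1$ and
$|J|+r|\nabla^2\zeta|\le C\|\eta\|_{C^1}$.\\[1mm]
{\bf b.} $\|\nabla^2\zeta\|_\sigma\le C\|\eta\|_{H^{1+\sigma}}$ and
$\|J/r\|_{-1/2}\le C\|\eta\|_{H^{1/2}}$.\\[1mm]
{\bf c.} $|J|+r|\nabla^2\zeta|\le Cr^{\sigma-3/4}\|\eta\|_{H^{1+\sigma}}$.
\end{lemma}

\begin{proof}
The sum defining $\zeta$ equals $\int_{\mathbb{R}}\eta(t-rs)\kappa(s)\,ds$,
where $\kappa$ is the even Schwartz function with Fourier transform $\rho$. Its
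derivatives in $t$ and $r$ are
\[
\int\eta'(t-rs)\kappa(s)\,ds\qquad\text{and}\qquad
-\int\eta'(t-rs)\,s\kappa(s)\,ds .
\]
They are bounded, and tend uniformly to $\eta'$ and $0$ as $r\to0$. One more
derivative can be put on the kernel at the cost of a factor $1/r$. This proves
{\bf a}, and with it {\bf c} for $\sigma=\frac34$.

The $l$-th term of $\zeta$ is supported in $\{|l|r\le1\}$, and its derivatives
of order $n\le2$ are at most $C(1+|l|)^n|\eta_l|$. Integration in $r$ and
Parseval's identity give {\bf b}. Also, by Cauchy--Schwarz,
\[
|J|+r|\nabla^2\zeta|\le C\sum_{|l|\le1/r}(1+|l|)|\eta_l|
\le Cr^{-1}\|\eta\|_{H^{1/2}},
\]
which implies {\bf c} for $\sigma=-\frac12$.
\end{proof}

Let $\|\eta\|_{C^1}$ be small. Then $F_\eta(t,z)=(t,z+\zeta)$, extended by the
identity, is a $C^1$ diffeomorphism of $M$. It takes $\Sigma$ to the graph
$\Sigma_\eta$ of $\eta$, and we use it to transport $\mathcal{I}$. Pulling back
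spinors as functions in our frame turns the Dirac operator of
$(g,\Sigma_\eta)$ into
\[
D_\eta=\sum_\nu c_\eta^\nu\partial_\nu+b\circ F_\eta,\qquad
c_\eta=(dF_\eta)^{-1}(c\circ F_\eta).
\]
Put $\Psi_\eta=\Psi(c_\eta)$ and $G_\eta=\Psi_\eta\Psi_0^{-1}$. The function
$G_\eta$ is single-valued and equals $1$ near $\partial N_R$. We extend it by
$1$.

Let $\mathscr{B}$ be the Banach space of $C^2$ symmetric tensors that vanish
within distance $r_0$ of $\Sigma$. For $\hat g-g$ small in $\mathscr{B}$, we
identify $\mathcal{S}_{\hat g}$ with $\mathcal{S}_g$ in the standard way
\cite{BG}. The coefficients of the Dirac operator $D^{\hat g}$ are then smooth
functions of the 1-jet of $\hat g$, and $D^{\hat g}=D$ on $N_R$. For smooth
$\hat g$ we use the coordinates
\begin{equation}\label{chart}
(\hat g,\eta,\varphi)\longmapsto
\big(\hat g,\ \Sigma_\eta,\ (G_\eta\varphi)\circ F_\eta^{-1}\big)\in\mathcal{E},
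\qquad \eta\in C^1,\ \varphi\in L^2_1 .
\end{equation}
This is a local trivialization of $\mathcal{E}$. Indeed, the curves $C^1$-close
to $\Sigma$ are exactly the graphs $\Sigma_\eta$. By Lemma \ref{ext}{\bf a},
$F_\eta$ depends continuously on $\eta$ in $C^1$, and $G_\eta^{\pm1}$ and
$r\nabla G_\eta^{\pm1}$ do so in $L^\infty$. By \eqref{hardy}, $G_\eta$ is
therefore a continuous family of automorphisms of $L^2_1$.

In these coordinates the Dirac equation is $\cD_{\hat g,\eta}\varphi=0$, where
\[
\cD_{\hat g,\eta}=G_\eta^{-1}D_\eta G_\eta+(D^{\hat g}-D).
\]

\subsection{Perturbation of $\Sigma$: Estimates}
The point of the next formula is that no negative power of $r$ appears in it.

\begin{pro}\label{normal}
On $N_R\setminus\Sigma$ we have
\begin{equation}\label{nf}
\Psi_0^{-1}\cD_{\hat g,\eta}(\Psi_0q)
=I(J)\nabla q+\big(A(J)\nabla^2\zeta+B(J)\big)q .
\end{equation}
The coefficients $I,A,B$ multiply $\nabla q$ and $q$ from the left. They depend
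on the point and, smoothly, on $J$ near $0$, and each of their $J$-derivatives
is uniformly bounded. Moreover, $I(0)$ and $A(0)$ are universal smooth
functions of $(c,\theta)$, and $B\equiv0$ if $c\equiv c_E$ and $b\equiv0$.
\end{pro}

\begin{proof}
The left side is
\[
\Psi_\eta^{-1}D_\eta(\Psi_\eta q)
=\sum_\nu\Psi_\eta^{-1}c_\eta^\nu\Psi_\eta\,\partial_\nu q
+(\Psi_\eta^{-1}D_\eta\Psi_\eta)\,q .
\]
By \eqref{cancel}, only the derivatives that fall on $c_\eta$ contribute to
$D_\eta\Psi_\eta$. So, with $\omega=\omega(c_\eta,\theta)$,
\[
\Psi_\eta^{-1}D_\eta\Psi_\eta=\omega^{-1}\Big(\sum_\nu c_\eta^\nu\,
\partial_c\omega[\partial_\nu c_\eta]+(b\circ F_\eta)\,\omega\Big).
\]
Finally,
\[
\partial_\nu c_\eta=-(dF_\eta)^{-1}(\partial_\nu dF_\eta)\,c_\eta
+(dF_\eta)^{-1}\partial_\nu(c\circ F_\eta).
\]
The first term gives $A$. The second, together with $b$, gives $B$. The
dependence on $J$ is smooth because $F_\eta$ moves only the variable $z$.
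\end{proof}

Let $\dot\cD_\eta$ be the derivative of $\cD_{g,\lambda\eta}$ at $\lambda=0$.
It vanishes outside $N_R$, and
\[
\Psi_0^{-1}\dot\cD_\eta(\Psi_0q)
=(A(0)\nabla^2\zeta)q+(I'(0)J)\nabla q+(B'(0)J)q .
\]
This makes sense for all $\eta\in H^{1/2}$. If $q\in Q^{3/4}$ has leading term
$a$, then Lemma \ref{ext}{\bf c} gives
\begin{equation}\label{lot}
\big|\Psi_0^{-1}\dot\cD_\eta(\Psi_0q)-(A(0)\nabla^2\zeta)a\big|
\le Cr^{\sigma-3/4}\|\eta\|_{H^{1+\sigma}}\,\mu(q).
\end{equation}
By Lemma \ref{ext}{\bf b} and \eqref{mu}, it follows that
\begin{equation}\label{bil}
\|\dot\cD_\eta\varphi\|_{\Y^\sigma}
\le C\|\eta\|_{H^{1+\sigma}}\|\varphi\|_{\Sp^{3/4}} .
\end{equation}

\begin{pro}\label{nonlin}
For $\hat g-g\in\mathscr{B}$ and $\eta$ small, the following hold.\\[1mm]
{\bf a.} The map $(\hat g,\eta,\varphi)\mapsto\cD_{\hat g,\eta}\varphi$ is
smooth from $(g+\mathscr{B})\times\X^{3/4}$ to $\Y^{3/4}$.\\[1mm]
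{\bf b.} Suppose that $\|\hat g-g\|_{C^2}$, $\|\eta_1\|_{C^1}$ and
$\|\eta_2\|_{C^1}$ are at most $\ve$, and let $\eta=\eta_2-\eta_1$. Then
\begin{align*}
\|(\cD_{\hat g,\eta_2}-D)\varphi\|_{L^2}&\le C\ve\|\varphi\|_{L^2_1},\\
\|(\cD_{\hat g,\eta_2}-\cD_{\hat g,\eta_1}-\dot\cD_\eta)\varphi\|_{L^2}
&\le C\ve\|\eta\|_{H^{1/2}}\|\varphi\|_{\Sp^{3/4}} .
\end{align*}
\end{pro}

\begin{proof}
Outside $N_R$ the operator is $D^{\hat g}$, and the claims are clear. On $N_R$
we use \eqref{nf}.

{\bf a.} By Lemma \ref{ext}{\bf a}, the coefficients $I(J),A(J),B(J)$ are
smooth functions of $\eta\in H^{7/4}$ with values in $L^\infty$. They multiply
$\nabla q$, $\nabla^2\zeta\otimes q$ and $q$. The first and last of these are
bounded linear maps of $q\in Q^{3/4}$ into $Y^{3/4}$. The second is a bounded
bilinear map, because
\[
\|\nabla^2\zeta\otimes q\|_{3/4}\le\|\nabla^2\zeta\|_{3/4}\|a\|_{L^\infty}
+\|r\nabla^2\zeta\|_{L^\infty}\|q'/r\|_{3/4}.
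\]

{\bf b.} By Lemma \ref{ext}{\bf a}, $|J_n|+r|\nabla^2\zeta_n|\le C\ve$ for
$n=1,2$. So \eqref{nf} for $\eta_2$ differs from \eqref{nf} for $0$ by at most
$C\ve(|\nabla q|+|q|/r)$. Lemma \ref{trace}{\bf a} now gives the first
inequality.

For the second, let $\zeta$ and $J$ belong to $\eta$. We have
$I(J_2)-I(J_1)-I'(0)J=O(\ve|J|)$, and likewise for $B$. Also,
\begin{multline*}
A(J_2)\nabla^2\zeta_2-A(J_1)\nabla^2\zeta_1-A(0)\nabla^2\zeta\\
=(A(J_2)-A(0))\nabla^2\zeta+(A(J_2)-A(J_1))\nabla^2\zeta_1
\end{multline*}
is $O(\ve|\nabla^2\zeta|+\ve|J|/r)$. By Lemma \ref{ext}{\bf c}, the total error
is at most
\[
C\ve\big((|\nabla^2\zeta|+|J|/r)\,|a|+r^{-5/4}\|\eta\|_{H^{1/2}}\,\mu(q)\big).
\]
Take the norm $\|\cdot\|_{-1/2}$, and use Lemma \ref{ext}{\bf b} and
\eqref{mu}.
\end{proof}

\subsection{Asymptotic behavior of harmonic sections}

\begin{lemma}\label{asym}
Let $\hat g$ be smooth, and let $\varphi\in\Sp^{3/4}$ satisfy
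$\cD_{\hat g,\eta}\varphi=0$. Then the point \eqref{chart} lies in $\fM$ if and
only if the leading term $a$ of $\varphi$ is nowhere zero.
\end{lemma}

\begin{proof}
On the tube, the spinor in question is $\psi=(\Psi_\eta q)\circ F_\eta^{-1}$.
It is harmonic for the smooth metric $g$. Take a point $(t,z)$ with $r$ small,
and let $\Omega$ be the ball of radius $r/2$ about it. The distance from
$F_\eta(t,z)$ to $\Sigma_\eta$ is comparable to $r$. Since
$\|q'/r\|_{3/4}<\infty$,
\begin{equation}\label{avg}
r^{-3}\int_\Omega|q'|^2\le Cr^{1/2}.
\end{equation}
So the mean of $|\psi|^2$ over $F_\eta(\Omega)$ is $O(r)$. Interior estimates
give $|\psi|\le Cr^{1/2}$ and $|\nabla\psi|\le Cr^{-1/2}$ at $F_\eta(t,z)$.
Hence $|\psi|$ extends by zero to a $C^{0,1/2}$ function.

These bounds also give $|\nabla q|\le C/r$. Comparing $q(t,z)$ with the mean of
$q$ over the concentric ball of radius $\lambda r$, where $\lambda<\frac12$, we
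obtain from \eqref{avg}
\[
|q(t,z)-a(t)|\le C\lambda+\operatorname{osc}_\Omega a+C\lambda^{-3/2}r^{1/4}.
\]
Thus $q\to a$ uniformly as $r\to0$. The lemma follows, because
$|\psi|/\operatorname{dist}(\cdot,\Sigma_\eta)^{1/2}$ at $F_\eta(t,z)$ is
comparable to $|q(t,z)|$.
\end{proof}

\section{The linearization on a Euclidean tubular neighborhood}\label{s4}

\subsection{Fourier expansion}
In this section $R=1$, $c=c_E$ and $b=0$, and all constants are absolute. The
Dirac operator is $D_E=i\partial_t+j(\partial_x+i\partial_y)$. The
linearization of \eqref{nf} at $\eta=0$, $q=1$ is
\[
\fL_E(\eta,v)=I_E\nabla v+A_E\nabla^2\zeta,
\]
where $I_E=I(0)$, $A_E=A(0)$, the function $v$ is periodic in $t$, and
\begin{equation}\label{IE}
I_E\nabla v=z^{-1/2}D_E(z^{1/2}v)
=i\partial_tv+je^{2i\theta}\Big(\partial_r+\frac ir\partial_\theta\Big)v .
\end{equation}

Away from $\Sigma$ we have $D_{\lambda\eta}(z+\lambda\zeta)^{1/2}=0$ for small
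$\lambda$. Subtract this from
$D_{\lambda\eta}(\Psi_{\lambda\eta}(1+\lambda v))$ and differentiate at
$\lambda=0$. The result is
\begin{equation}\label{good}
z^{1/2}\fL_E(\eta,v)=D_Eu,\qquad
u=z^{1/2}v+\dot\Psi-\tfrac12z^{-1/2}\zeta .
\end{equation}
Here $\dot\Psi$ is the derivative of $\Psi_{\lambda\eta}$. We only need to know
that $\dot\Psi$ is $\sqrt r$ times a real-linear function of $\nabla\zeta$,
with coefficients smooth in $\theta$. (The spinor $u$ is an instance of
Alinhac's good unknown \cite{A}.)

Expand a spinor as
\[
u=r^{-1/2}\sum_{l,m\in\mathbb{Z}}\big(U_{l,m}(r)e^{i(m-\frac12)\theta}
+jW_{l,m}(r)e^{i(m+\frac12)\theta}\big)e^{ilt},
\]
with complex $U_{l,m}$ and $W_{l,m}$. Put $\partial_\pm=\frac d{dr}\pm\frac mr$.
In each mode, $D_E$ sends $(U,W)$ to $(-h_1,h_2)$, where
\begin{equation}\label{ode}
h_1=\partial_+W+lU,\qquad h_2=\partial_-U+lW .
\end{equation}
At $r=1$ we impose a condition of Atiyah--Patodi--Singer type:
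\begin{equation}\label{bc}
U_{l,m}(1)=0\ \text{ for }m\ge0,\qquad W_{l,m}(1)=0\ \text{ for }m<0 .
\end{equation}
Let $Q^\sigma_0\subset Q^\sigma$ be the closed subspace of those $v$ for which
$z^{1/2}v$ satisfies \eqref{bc}. Since $\zeta$ vanishes near $r=1$, it is
equivalent to impose \eqref{bc} on the spinor $u$ of \eqref{good}. The exchange
$(m,U,W)\mapsto(-m,W,U)$ reduces every statement about $m<0$ to one about
$m>0$.

\begin{theorem}\label{model}
For both values of $\sigma$, the operator
$\fL_E:H^{1+\sigma}\oplus Q_0^\sigma\to Y^\sigma$ is an isomorphism.
\end{theorem}

For the proof, put $s=\sigma+\frac12\in\{0,\frac54\}$, and let $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ refer to $L^2((0,1),r^{-2s}dr)$. Then
$\|z^{-1/2}u\|_\sigma^2=4\pi^2\sum(\|U_{l,m}\|^2+\|W_{l,m}\|^2)$.

\subsection{The estimate with $\Sigma$ fixed}

\begin{lemma}\label{apriori}
Let $v$ be a smooth function of $(t,r,\theta)\in S^1\times[0,1]\times S^1$.
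Suppose that $\partial_\theta v=0$ at $r=0$, and that $z^{1/2}v$ satisfies
\eqref{bc}. Then $\|v\|_{Q^\sigma}\le C\|I_E\nabla v\|_\sigma$.
\end{lemma}

\begin{proof}
In terms of the coefficients of $z^{1/2}v$,
\[
v=r^{-1}\sum\big(U_{l,m}e^{i(m-1)\theta}+jW_{l,m}e^{i(m+1)\theta}\big)e^{ilt}.
\]
Fix a mode with $m\ge0$. By hypothesis $U(1)=0$, $U=O(r)$ and $W=O(r^2)$. If
$m\ne1$, then also $U=O(r^2)$. As $s<\frac32$, the integrations by parts below
have no boundary terms at $r=0$. First,
\begin{align*}
\operatorname{Re}\langle\partial_+W,W/r\rangle
&=(s+\tfrac12+m)\|W/r\|^2+\tfrac12|W(1)|^2,\\
\operatorname{Re}\langle\partial_-U,U/r\rangle
&=(s+\tfrac12-m)\|U/r\|^2\qquad(m\ne1).
\end{align*}
Therefore
\begin{equation}\label{hardies}
(s+\tfrac12+m)\|W/r\|\le\|\partial_+W\|,\qquad
|s+\tfrac12-m|\,\|U/r\|\le\|\partial_-U\|\quad(m\ne1).
\end{equation}

Next, let $S=\|\partial_-U\|^2+\|\partial_+W\|^2+\|lU\|^2+\|lW\|^2$. The cross
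terms in $|h_1|^2+|h_2|^2$ add up to $2l\operatorname{Re}(U\overline W)'$, so
\[
\|h_1\|^2+\|h_2\|^2=S+4sl\operatorname{Re}\langle U,W/r\rangle .
\]
The last term vanishes if $s=0$. If $s=\frac54$, then \eqref{hardies} bounds
its absolute value by
\begin{align*}
5\|lU\|\,\|W/r\|&\le\tfrac{20}{11}\|lU\|\,\|\partial_+W\|\le\tfrac{10}{11}S
&&\text{for }m\ge1,\\
\tfrac52\big(\|lU\|\,\|W/r\|+\|lW\|\,\|U/r\|\big)&\le\tfrac57S
&&\text{for }m=0 .
\end{align*}
In all cases $S\le11(\|h_1\|^2+\|h_2\|^2)$.

The mode contributes to $\|\nabla v\|_\sigma^2$ the amount $4\pi^2$ times
\begin{multline*}
\|\partial_-U+(m-1)U/r\|^2+(m-1)^2\|U/r\|^2+\|lU\|^2\\
+\|\partial_+W-(m+1)W/r\|^2+(m+1)^2\|W/r\|^2+\|lW\|^2 .
\end{multline*}
This is at most $CS$ by \eqref{hardies}; note that $U/r$ drops out when $m=1$.
Summing over the modes gives $\|\nabla v\|_\sigma\le C\|I_E\nabla v\|_\sigma$.
By \eqref{bc}, $v$ has mean zero on $\{r=1\}$. So the Poincar\'e inequality
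bounds $\|v\|_{L^2(N_1\setminus N_{1/2})}$ as well.
\end{proof}

\subsection{Proof of Theorem \ref{model}}
The operator is bounded by Lemma \ref{ext}{\bf b}.

{\bf Step 1}. For $m\ge0$, the system \eqref{ode} with $h_1=h_2=0$ has the
\emph{regular solution}
\[
U^0=\sum_{n\ge0}u_nr^{m+2n},\qquad
W^0=-\sum_{n\ge0}\frac{l\,u_n}{2n+2m+1}\,r^{m+2n+1},
\]
where $u_0=1$ and $u_{n+1}=l^2u_n/((2n+2)(2n+2m+1))$. In particular
$U^0(1)\ge1$. Any solution with $U,W/r\in L^2(0,1)$ is a multiple of this one.
Indeed, the Wronskian $U^0W-W^0U$ is constant, and its quotient by $r$ is
square integrable, so it is zero.

{\bf Step 2}. We prove injectivity, for which it suffices to take
$\sigma=-\frac12$. Let $\fL_E(\eta,v)=0$. By Lemmas \ref{trace}{\bf a} and
\ref{ext}{\bf b}, $(z^{1/2}v+\dot\Psi)/r\in L^2$. The remaining term of $u$ in
\eqref{good} contributes only the bounded function $-\frac12\zeta_l(r)$ to
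$U_{l,0}$. By Step 1, every mode of $u$ is a multiple of the regular solution,
and so it vanishes by \eqref{bc}. It follows that $\zeta_l/r\in L^2(0,1)$.
Hence $\eta_l=\zeta_l(0)=0$ for all $l$, and then $v=0$.

{\bf Step 3}. We prove surjectivity. Suppose that $z^{1/2}h$ has finitely many
nonzero coefficients, all in $C_c^\infty(0,1)$. Such $h$ are dense in
$Y^\sigma$. In each mode, take the solution of \eqref{ode} that vanishes near
$r=0$, and add a multiple of the regular solution to achieve \eqref{bc}. This
gives $u$ with $D_Eu=z^{1/2}h$. Put $\eta_l=-2U_{l,0}(0)$, and define $v$ by
\eqref{good}. Then $\fL_E(\eta,v)=h$.

For $m=0$ we have $U(1)=W(0)=0$. Integrating the derivative of
$U\cosh l(1-r)-W\sinh l(1-r)$ gives
\[
U(0)\cosh l=\int_0^1\big(h_1\sinh l(1-r)-h_2\cosh l(1-r)\big)\,dr .
\]
Consequently
\[
|\eta_l|\le C\int_0^1e^{-|l|r}(|h_1|+|h_2|)\,dr
\le C(1+|l|)^{-s-\frac12}(\|h_1\|+\|h_2\|),
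\]
and so $\|\eta\|_{H^{1+\sigma}}\le C\|h\|_\sigma$.

By the choice of $\eta$, all coefficients of $u+\frac12z^{-1/2}\zeta$ are
smooth and vanish at $r=0$. So $v$ is smooth in $(t,r,\theta)$ up to $r=0$.
The function $I_E\nabla v=h-A_E\nabla^2\zeta$ is bounded, since $\eta$ is a
trigonometric polynomial. By \eqref{IE}, this forces $\partial_\theta v=0$ at
$r=0$. Lemmas \ref{apriori} and \ref{ext}{\bf b} now give
$\|v\|_{Q^\sigma}\le C\|h\|_\sigma$. By density, $\fL_E$ has a bounded right
inverse. \qed

\section{Fredholm property}\label{s5}

\subsection{Comparison with the Euclidean operator}
We return to $M$. For $\varphi_0\in\Sp^{3/4}$, the linearization of
$\cD_{g,\eta}\varphi$ at $(0,\varphi_0)$ is
\[
\fL(\eta,\varphi)=D\varphi+\dot\cD_\eta\varphi_0 .
\]
By \eqref{nf}, \eqref{mu} and \eqref{bil}, it is bounded from $\X^\sigma$ to
$\Y^\sigma$ for both values of $\sigma$.

\begin{theorem}\label{fred}
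If the leading term of $\varphi_0$ is nowhere zero, then the following
hold.\\[1mm]
{\bf a.} If $w\in\X^{-1/2}$ and $\fL w\in\Y^{3/4}$, then
$w\in\X^{3/4}$.\\[1mm]
{\bf b.} $\fL:\X^{-1/2}\to L^2$ is Fredholm.
\end{theorem}

\begin{proof}
{\bf Step 1}. Write $\varphi_0=\Psi_0q_0$, with leading term $a_0$. Choose a
smooth, nowhere zero function $\alpha(t)$, with the same periodicity as $a_0$,
such that $|a_0\alpha^{-1}-1|<\ve_0$. For $\delta<R/2$, define an operator on
the Euclidean tube $N_1$ by
\[
\fL_\delta(\eta,v)=
\begin{cases}
\Psi_0^{-1}\,\fL(\eta,\Psi_0v\alpha)\,\alpha^{-1}&\text{on }N_\delta,\\
\fL_E(\eta,v)&\text{on }N_1\setminus N_\delta .
\end{cases}
\]
On $N_\delta$, the function $\zeta$ is the same for $\fL$ and $\fL_E$. Right
multiplication by $\alpha$ commutes with the coefficients in \eqref{nf}. So
Proposition \ref{normal} and \eqref{lot} give, on $N_\delta$,
\[
|(\fL_\delta-\fL_E)(\eta,v)|\le C_0\ve_0(|\nabla v|+|\nabla^2\zeta|)+C|v|
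+Cr^{\sigma-3/4}\|\eta\|_{H^{1+\sigma}}\,\mu(q_0),
\]
with $C_0$ absolute. By Lemma \ref{ext}{\bf b} and \eqref{mu}, the norm of
$\fL_\delta-\fL_E$ from $H^{1+\sigma}\oplus Q_0^\sigma$ to $Y^\sigma$ is at most
\[
C_1\ve_0+C\delta^{1/4}+C\|1_{N_\delta}\mu(q_0)\|_{3/4},
\]
with $C_1$ absolute. The last two terms tend to $0$ with $\delta$. We fix
$\ve_0$ so that $C_1\ve_0\|\fL_E^{-1}\|<\frac12$ for both values of $\sigma$,
and then take $\delta$ small. By Theorem \ref{model}, $\fL_\delta$ is an
isomorphism for both values of $\sigma$.

{\bf Step 2}. Let $\chi=\rho(r/\delta)$ and
$T\varphi=\chi\Psi_0^{-1}\varphi\alpha^{-1}$. We have
\begin{equation}\label{cut}
\fL(\eta,\chi\varphi)=\chi\fL(\eta,\varphi)+[D,\chi]\varphi
+(1-\chi)\fL(\eta,0).
\end{equation}
The last two terms vanish on $N_{\delta/2}$. They are compact as operators
$\X^{-1/2}\to L^2$: one by Rellich's theorem, and the other because it has
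finite rank. The restriction of $\fL_E(\eta,0)$ to $N_1\setminus N_\delta$ also
has finite rank. Weights are irrelevant away from $\Sigma$. Hence, for
$w=(\eta,\varphi)\in\X^{-1/2}$,
\begin{equation}\label{loc}
\fL_\delta(\eta,T\varphi)=T\fL w+Kw,\qquad
K:\X^{-1/2}\to Y^{3/4}\ \text{compact}.
\end{equation}
If $\fL w\in\Y^{3/4}$, then the right side lies in $Y^{3/4}$. Since
$\fL_\delta$ is surjective for $\sigma=\frac34$ and injective for
$\sigma=-\frac12$, we get $(\eta,T\varphi)\in H^{7/4}\oplus Q^{3/4}$. This
proves {\bf a}.

{\bf Step 3}. By \eqref{loc},
$\|\eta\|_{H^{1/2}}+\|\chi\varphi\|_{L^2_1}\le C(\|\fL w\|_{L^2}+\|Kw\|_{3/4})$.
The interior estimate for $D$ gives
\[
\|(1-\chi)\varphi\|_{L^2_1}\le C\big(\|\fL w\|_{L^2}+\|\eta\|_{H^{1/2}}
+\|\varphi\|_{L^2(M\setminus N_{\delta/2})}\big).
\]
Thus $\|w\|_{\X^{-1/2}}$ is bounded by $C\|\fL w\|_{L^2}$ plus compact terms.
So $\fL$ has finite dimensional kernel and closed range.

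It remains to find a right inverse modulo compact operators. We split
$h\in L^2$ into its parts inside and outside $N_{\delta/2}$. If $h$ is
supported inside, let $(\eta,v)=\fL_\delta^{-1}Th$. By \eqref{cut},
$\fL(\eta,\chi\Psi_0v\alpha)-h$ is a compact operator applied to $h$. If $h$ is
supported outside, take $\eta=0$ and apply a properly supported parametrix of
the elliptic operator $D$ on $M\setminus\Sigma$. This proves {\bf b}.
\end{proof}

\subsection{The spaces $\K_0$ and $\K_1$}

\begin{cor}\label{base}
The spinor $\psi_0$ lies in $\Sp^{3/4}$, and its leading term is nowhere zero.
\end{cor}

\begin{proof}
Let $\varphi_0$ be $\rho(r/R)\Psi_0$ or $\rho(r/R)\Psi_0e^{it/2}$, whichever
has the right periodicity in $t$. Since $\fL(0,\psi_0)=D\psi_0=0$, Theorem
\ref{fred}{\bf a} gives $\psi_0\in\Sp^{3/4}$. Now apply Lemma \ref{asym}.
\end{proof}

From now on $\varphi_0=\psi_0$, so that $\fL$ is the linearization in Theorem
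\ref{main}. Its kernel $\K_0$ lies in $\X^{3/4}$, by Theorem
\ref{fred}{\bf a}. Choose a bounded projection $\pi:\X^{-1/2}\to\K_0$. Since
$\Y^{3/4}$ is dense in $L^2$, we can represent the cokernel by a complement
$\K_1\subset\Y^{3/4}$ of the range. Then
\begin{equation}\label{iso}
\hat\fL:\X^\sigma\oplus\K_1\to\Y^\sigma\oplus\K_0,\qquad
\hat\fL(w,k)=(\fL w-k,\ \pi w),
\end{equation}
is an isomorphism for $\sigma=-\frac12$. By Theorem \ref{fred}{\bf a}, it is
bijective, and hence an isomorphism, for $\sigma=\frac34$ as well.

\section{Proof of the main theorem: The map $f$}\label{s6}

For $w=(\eta,\varphi)$, put
$\mathcal{F}(\hat g,w)=\cD_{\hat g,\eta}(\psi_0+\varphi)$. Consider the system
\begin{equation}\label{sys}
\mathcal{F}(\hat g,w)=k,\qquad \pi w=\xi
\end{equation}
for $(w,k)\in\X^{3/4}\oplus\K_1$, with parameters
$(\hat g,\xi)\in(g+\mathscr{B})\times\K_0$. It is smooth by Proposition
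\ref{nonlin}{\bf a} and Corollary \ref{base}. At $(\hat g,\xi)=(g,0)$ it has
the solution $(0,0)$, where its derivative in $(w,k)$ is the isomorphism
\eqref{iso}. The implicit function theorem gives smooth maps
\[
w=w(\hat g,\xi)\in\X^{3/4},\qquad k=f(\hat g,\xi)\in\K_1,
\]
which are defined near $(g,0)$, vanish at $(g,0)$, and solve \eqref{sys}. This
defines $f$.

The leading term depends continuously in $C^0$ on an element of $\Sp^{3/4}$.
So near $(g,0)$, the leading term of $\psi_0+\varphi(\hat g,\xi)$ is nowhere
zero. If $\hat g$ is smooth and $f(\hat g,\xi)=0$, then Lemma \ref{asym} shows
that the point of $\mathcal{E}$ with coordinates
\[
\Upsilon(\hat g,\xi)
=\big(\hat g,\ \eta(\hat g,\xi),\ \psi_0+\varphi(\hat g,\xi)\big)
\]
lies in $\fM$. The map $\Upsilon$ is continuous, because
$\X^{3/4}\subset C^1\oplus L^2_1$. It preserves the metric, and
$\Upsilon(g,0)=p$.

\section{Proof of the main theorem: The homeomorphism $\Upsilon$}\label{s7}

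A point of $\fM$ near $p$ is only known to have coordinates in
$C^1\oplus L^2_1$, so the uniqueness in the implicit function theorem does not
apply to it. We use the following statement instead.

\begin{pro}\label{uniq}
There is $\ve>0$ with the following property. Let $\hat g\in g+\mathscr{B}$,
$w_1=(\eta_1,\varphi_1)\in\X^{3/4}$ and
$w_2=(\eta_2,\varphi_2)\in C^1\oplus L^2_1$. Suppose that $\|\hat g-g\|_{C^2}$,
$\|\eta_1\|_{C^1}$, $\|\eta_2\|_{C^1}$ and $\|\varphi_1\|_{\Sp^{3/4}}$ are at
most $\ve$, and that
\[
\mathcal{F}(\hat g,w_1)=k\in\K_1,\qquad \mathcal{F}(\hat g,w_2)=0,\qquad
\pi w_1=\pi w_2 .
\]
Then $w_1=w_2$ and $k=0$.
\end{pro}

\begin{proof}
Let $w=(\eta,\varphi)=w_2-w_1\in\X^{-1/2}$. Subtracting the two equations gives
\[
-(\fL w+k)=(\cD_{\hat g,\eta_2}-D)\varphi
+(\cD_{\hat g,\eta_2}-\cD_{\hat g,\eta_1}-\dot\cD_\eta)(\psi_0+\varphi_1)
+\dot\cD_\eta\varphi_1 .
\]
By Proposition \ref{nonlin}{\bf b} and \eqref{bil}, the right side has $L^2$
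norm at most $C\ve\|w\|_{\X^{-1/2}}$. Since $\hat\fL(w,-k)=(\fL w+k,0)$, the
isomorphism \eqref{iso} for $\sigma=-\frac12$ yields
\[
\|w\|_{\X^{-1/2}}+|k|\le C'\ve\|w\|_{\X^{-1/2}} .
\]
It suffices to take $C'\ve<1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Fix $\ve$ as in Proposition \ref{uniq}, small enough for \eqref{chart} to be
defined when $\|\eta\|_{C^1}<\ve$. Choose $C<\ve$ and an open ball
$\mathbb{B}\subset\K_0$ about the origin so small that Section \ref{s6} applies
on $\mathscr{V}_{g,r_0,C}\times\mathbb{B}$, with
$\|\eta(\hat g,\xi)\|_{C^1}<\ve$ and $\|\varphi(\hat g,\xi)\|_{\Sp^{3/4}}<\ve$
there. In the coordinates \eqref{chart}, define
\[
\mathcal{N}=\{(\hat g,\eta,\psi_0+\varphi)\mid
\hat g\in\mathscr{V}_{g,r_0,C},\ \|\eta\|_{C^1}<\ve,\
\pi(\eta,\varphi)\in\mathbb{B}\}.
\]
Since $\pi$ is continuous on $C^1\oplus L^2_1$, this is a neighborhood of $p$.
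Clearly $p_1(\mathcal{N})=\mathscr{V}_{g,r_0,C}$. By Section \ref{s6},
$\Upsilon$ maps $f^{-1}(0)$ continuously into $\mathcal{N}\cap\fM$.

Conversely, let $(\hat g,\eta_2,\psi_0+\varphi_2)\in\mathcal{N}\cap\fM$, and put
$\xi=\pi(\eta_2,\varphi_2)$. Proposition \ref{uniq}, with $w_1=w(\hat g,\xi)$,
shows that $f(\hat g,\xi)=0$ and that the given point is
$\Upsilon(\hat g,\xi)$. So $\Upsilon$ is onto $\mathcal{N}\cap\fM$, and the
continuous map
$(\hat g,\eta,\psi_0+\varphi)\mapsto(\hat g,\pi(\eta,\varphi))$ is its inverse.
\end{proof}

\section{Appendix}

\subsection{The topology of $\mathcal{E}$}\label{app1}
In \cite{T}, the bundle $\mathcal{E}$ is trivialized by diffeomorphisms of the
form $(t,z)\mapsto(t,z+\chi(z)\eta(t))$, with a fixed cut-off function $\chi$.
Our $F_\eta$ give the same topology. The two families differ by $C^1$
diffeomorphisms that preserve $\Sigma$ and depend continuously on the curve in
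$C^1$. Composition with these is locally uniformly bounded on $L^2_1$. On each
smooth spinor with compact support in $M\setminus\Sigma$, it depends
continuously on the curve. Such spinors are dense: by \eqref{hardy},
$\rho(r/\delta)\varphi\to0$ in $L^2_1$ as $\delta\to0$. So the transition map
and its inverse are jointly continuous in the curve and the spinor.

\subsection{The form of the linearization}
Regard $\zeta$ as a vector field in the $z$-direction, and let $\dot G$ be the
derivative of $G_{\lambda\eta}$ at $\lambda=0$. Differentiating
$D_{\lambda\eta}(\psi_0\circ F_{\lambda\eta})=0$, as in \eqref{good}, gives
\[
\fL(\eta,\varphi)=D\big(\varphi+\dot G\psi_0-\partial_\zeta\psi_0\big),
\qquad \dot G\psi_0\in L^2_1 .
\]
Up to a change of the variable $\varphi$, this is the linearization of
\cite[Section 6.2]{T}, with $\eta$ replaced by its extension $\zeta$ and
allowed to range over $H^{1/2}$.

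\begin{thebibliography}{99}

\bibitem{A} S. Alinhac, \emph{Existence d'ondes de rar\'efaction pour des
syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial
Differential Equations \textbf{14} (1989), 173--230.

\bibitem{BW} G. Bera and T. Walpuski, \emph{Dirac operators twisted by ramified
Euclidean line bundles}, arXiv:2503.01392.

\bibitem{BG} J.-P. Bourguignon and P. Gauduchon, \emph{Spineurs, op\'erateurs
de Dirac et variations de m\'etriques}, Comm. Math. Phys. \textbf{144} (1992),
581--599.

\bibitem{D} S. Donaldson, \emph{Deformations of multivalued harmonic
functions}, arXiv:1912.08274.

\bibitem{HMT} A. Haydys, R. Mazzeo and R. Takahashi, \emph{An index theorem for
$\mathbb{Z}/2$-harmonic spinors branching along a graph}, arXiv:2310.15295.

\bibitem{HPW} S. He, G. J. Parker and T. Walpuski, work on the deformation
theory of $\mathbb{Z}/2$-harmonic spinors (2026), as cited in \cite{BW,LPZ}.

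\bibitem{LPZ} Y. Li, D. Parise and Y. Zhang, \emph{On the regularity of
branching loci for $\mathbb{Z}_2$-harmonic spinors}, arXiv:2611.21174.

\bibitem{P1} G. J. Parker, \emph{Deformations of $\mathbb{Z}_2$-harmonic
spinors on 3-manifolds}, arXiv:2301.06245.

\bibitem{P2} G. J. Parker, \emph{Gluing $\mathbb{Z}_2$-harmonic spinors and
Seiberg--Witten monopoles on 3-manifolds}, arXiv:2402.03682.

\bibitem{S} W. Sun, \emph{Deformations of $\mathbb{Z}/2\mathbb{Z}$-harmonic
1-forms via the Banach implicit function theorem}, arXiv:2612.10440.

\bibitem{T} R. Takahashi, \emph{The moduli space of $S^1$-type zero loci for
$\mathbb{Z}/2$-harmonic spinors in dimension 3}, arXiv:1503.00767.

\bibitem{Ta1} C. H. Taubes, \emph{$PSL(2;\mathbb{C})$ connections on
3-manifolds with $L^2$ bounds on curvature}, Camb. J. Math. \textbf{1} (2013),
239--397.

\bibitem{Ta2} C. H. Taubes, \emph{The zero loci of $\mathbb{Z}/2$ harmonic
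spinors in dimension 2, 3 and 4}, arXiv:1407.6206.

\end{thebibliography}

\end{document}
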